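\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}

\begin{document}
\title[Sums of metrics and Grothendieck-Witt groups]%
{Sums of metrics, twisted $K$-theory and Grothendieck-Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
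We give an elementary proof of the theorem of Karoubi and Weibel
which identifies the Grothendieck-Witt groups of Real $\cA$-bundles
with twisted $KR$-groups. Homotopy invariance and spectral theory are
replaced by the fact that a sum of metrics is nonsingular, and by one
integral. The proof treats symmetric and skew-symmetric forms together,
and matches isomorphism classes over any paracompact base.
\end{abstract}

\maketitle

In \cite[Thm.\,3.5]{KW}, Karoubi and Weibel describe the
Grothendieck-Witt groups of a space $X$ with involution, with
coefficients in the complexification $\cA$ of a bundle $\cA^0$ of real
$C^*$-algebras. Their result is a pair of canonical isomorphisms
\[
{}_{+1}GR^{\cA}(X)\cong KR^{\cA^0\oo M_2(\R)}(X),\qquad
{}_{-1}GR^{\cA}(X)\cong KR^{\cA^0\oo\H}(X),
\]
where the groups on the right are twisted forms of Atiyah's $KR(X)$
\cite{A}. The case $\cA^0=X\times\R$ is proved in their paper with
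Schlichting \cite[2.2, 2.9]{KSW}.

These proofs use a metric to turn a form into an operator, and then
deform the metric until the operator is unitary. The deformation is
justified by eigenvalues; for infinite dimensional fibers one needs
instead the spectral theory of operators on Hilbert modules. The choices
are only unique up to homotopy, so a complete argument along these lines
also needs homotopy invariance, both for bundles and for forms.

This paper gives a proof which needs none of these tools. Call a form
$B$ and an antilinear operator $J$ with $J^2=\pm1$ compatible if
$B(Jv,w)$ is a metric. This expression is additive in $J$ and in $B$,
and a sum of metrics is nonsingular. So if $J_0$ and $J_1$ are compatible
with the same form then $J_0+J_1$ is invertible, and it intertwines them.
In the same way, the operator relating two metrics is joined to $1$ by a
segment of invertible operators. Integrating along the segment gives its
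logarithm, and hence all the roots we need. The only property of
$C^*$-algebras we use is that matrices of the form $1+mm^*$ are invertible.

The first section fixes our conventions, and the second proves two lemmas
about metrics. The theorem is proved in the last section, in a form which
also contains \cite[Thm.\,3.8]{KW}. The correspondence itself is due to
Karoubi and Weibel, and each of the devices we use is classical; we give
sources as they occur. Our contribution is to show that these devices
suffice.

\section{Real $\cA$-bundles}

Throughout, $A$ is a unital Banach $\R$-algebra with a continuous
anti-involution $*$ and a continuous algebra involution $a\mapsto\bar a$,
called conjugation, which commutes with $*$. We put $a^\dag=\bar a^*$,
and assume that
\begin{equation}\label{C}
1+mm^* \text{ is invertible for all $n$ and all } m\in M_n(A).
\end{equation}
This is the condition defining Karoubi's $C$-algebras \cite{K80}. It holds
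when $A$ is a real or complex $C^*$-algebra, since $M_n(A)$ is then a
$C^*$-algebra too (see \cite{Schroder} for the real case).

Let $X$ be a paracompact space with an involution $\tau$, and $\cA$ a
locally trivial algebra bundle on $X$ with fiber $A$, whose transition
functions are strongly continuous and preserve $*$ and conjugation.
We suppose that $\tau$ lifts to an involution of $\cA$, by algebra
isomorphisms $\cA_x\to\cA_{\tau x}$ which also preserve $*$ and conjugation.

As in \cite{KW}, a {\it Real $\cA$-bundle} is a locally trivial bundle $E$
of finitely generated projective left $\cA$-modules, with an involution
$\tau$ covering that of $X$ and satisfying $\tau(av)=\tau(a)\tau(v)$.
Local triviality means that, over small charts $U\times A$ of $\cA$, the
bundle $E$ has the form $U\times P$ for an $A$-module $P$. (The choice of
chart does not matter, as a continuous family of idempotent matrices is
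locally conjugate to a constant one.) The Grothendieck group of these
bundles is $KR^{\cA}(X)$.

An {\it operator} on $E$ will be a continuous additive bundle map
$f:E\to E$ which commutes with $\tau$ and is either {\it linear},
$f(av)=af(v)$, or {\it antilinear}, $f(av)=\bar af(v)$.
If $\#$ is $*$ or $\dag$, a {\it $\#$-pairing} is a continuous biadditive
bundle map $b:E\times_XE\to\cA$ such that
\[
b(av,a'w)=a'\,b(v,w)\,a^{\#},\qquad b(\tau v,\tau w)=\tau\, b(v,w).
\]
It is {\it nonsingular} if $v\mapsto b(v,-)$ is a bijection from $E_x$ to
$\Hom_{\cA_x}(E_x,\cA_x)$ for every $x$. A linear operator $f$ is
{\it self-adjoint} for $b$ if $b(fv,w)=b(v,fw)$.

In a chart, operators and pairings are determined by their values on
finitely many generators of $P$, so they are norm continuous functions of
$x$. Fiberwise inverses are therefore continuous. It follows that if $b$ is
nonsingular then any pairing $b'$ can be written as
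\begin{equation}\label{divide}
b'(v,w)=b(fv,w)
\end{equation}
for a unique operator $f$, which is invertible exactly when $b'$ is
nonsingular. It is linear if $b$ and $b'$ have the same type $\#$, and
antilinear otherwise.

\begin{defn}
Let $\eps=\pm1$. We write $A^\eps$ for the algebra $A\oplus Aj$ in which
$j^2=\eps$ and $ja=\bar aj$, and $\cA^\eps$ for the corresponding algebra
bundle, with $\tau(j)=j$. An {\it $\eps$-structure} on a Real $\cA$-bundle
is an antilinear operator $J$ with $J^2=\eps$.
\end{defn}

Any two $\eps$-structures $J_0,J_1$ are intertwined by a linear operator:
\begin{equation}\label{sum}
g=J_1^{-1}(J_0+J_1)\quad\text{satisfies}\quad gJ_0=J_0+J_1=J_1g.
\end{equation}

\begin{lemma}\label{structures}
A Real $\cA^\eps$-bundle amounts to a Real $\cA$-bundle $E$ with an
$\eps$-structure $J$, the action of $j$.
\end{lemma}

\begin{proof}
Since $A^\eps$ is free of rank $2$ over $A$, restriction of scalars gives
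a pair $(E,J)$. Conversely, given $(E,J)$, each fiber $P$ is a projective
$A^\eps$-module, because $v\mapsto\frac12(1\oo v+j\oo J^{-1}v)$ splits
$A^\eps\oo_AP\to P$. For local triviality, work in a chart around $y$ and
apply \eqref{sum} to $J_x$ and $J_y$. The resulting $g_x$ equals $2$ at
$x=y$, so it is invertible nearby, and it carries $J_x$ to the constant
structure $J_y$.
\end{proof}

\begin{example}\label{main example}
In the setting of \cite[3.4]{KW}, $A=A^0\oo\C$ for a real $C^*$-algebra
$A^0$, and $\overline{a\oo z}=a\oo\bar z$. Then $A$ is a complex
$C^*$-algebra, and $(a\oo z)^\dag=a^*\oo z$. The algebra $\C\oplus\C j$ is
$M_2(\R)$ for $\eps=+1$ and $\H$ for $\eps=-1$, so that
$A^+=A^0\oo M_2(\R)$ and $A^-=A^0\oo\H$.
\end{example}

\section{Metrics}

We define metrics by restricting the standard one on $A^n$. This avoids
any discussion of positive elements.

\begin{defn}
A {\it metric} on a finitely generated projective $A$-module $P$ is a
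function of the form
\[
h(v,w)=\sum\nolimits_i f_i(w)f_i(v)^*,
\]
where $f=(f_1,\dots,f_n):P\to A^n$ is a split injection of modules.
A metric on a Real $\cA$-bundle is a $*$-pairing which is a metric on each
fiber. (The $f_i$ need not vary continuously.)
\end{defn}

Every metric is Hermitian: $h(w,v)=h(v,w)^*$. Sums and positive multiples
of metrics are metrics, as one sees from the split injections $(f,f')$ and
$\sqrt c\,f$. If $g$ is a bijection of modules, semilinear over a
$*$-isomorphism $\alpha$, then $\alpha^{-1}h(gv,gw)$ is a metric, defined
by the maps $\alpha^{-1}f_ig$. In particular, an invertible operator $g$
gives a metric $h(gv,gw)$ if it is linear, and a metric
$\overline{h(gv,gw)}$ if it is antilinear.

The matrix calculation in the next lemma goes back to Kaplansky \cite{Kap}.

\begin{lemma}\label{metrics}
Every Real $\cA$-bundle has a metric, and every metric is nonsingular.
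\end{lemma}

\begin{proof}
Adding up constant metrics in charts with a partition of unity gives a
continuous family $h_0$ of metrics on the fibers. Then
$h_0(v,w)+\tau\,h_0(\tau v,\tau w)$ is a metric on the bundle.

For nonsingularity, we may take $P$ to be the module $A^ne$ of row
vectors, where $e^2=e$, with $h(v,w)=wv^*$. Each linear functional on $P$
is $w\mapsto wu^*$ for a unique $u\in A^ne^*$, and $h(v,-)$ corresponds to
$u=ve^*$. The matrix $c=e+e^*-1$ satisfies
\[
c^2=1+(e-e^*)(e-e^*)^*,\qquad ec=ee^*=ce^*.
\]
By \eqref{C}, $c$ is invertible. Hence $v\mapsto vc=ve^*$ is a bijection
from $A^ne$ to $A^ne^*$.
\end{proof}

Our second lemma is the usual integral formula for the logarithm.

\begin{lemma}\label{powers}
Let $t$ be a linear operator such that $h(v,w)$ and $h(v,tw)$ are both
metrics. Then $t=\exp\ell$ for a linear operator $\ell$ whose
exponentials $t^r=\exp(r\ell)$, $r\in\R$, have the following properties.

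\noindent a) They commute with every operator that commutes with $t$.

\noindent b) They are self-adjoint for $h$, and for every pairing for
which $t$ is self-adjoint.
\end{lemma}

\begin{proof}
As both metrics are Hermitian, $t$ is self-adjoint for $h$.
Put $t_s=1-s+st$ for $0\le s\le1$. Then $h(t_sv,w)$ is a convex
combination of metrics, so $t_s$ is invertible by Lemma \ref{metrics} and
\eqref{divide}. In each fiber, define
\[
\ell_s=\int_0^s(t-1)\,t_u^{-1}\,du .
\]
All of these endomorphisms commute, so
\[
\frac{d}{ds}\bigl(t_s\exp(-\ell_s)\bigr)
=\bigl((t-1)-t_s(t-1)t_s^{-1}\bigr)\exp(-\ell_s)=0.
\]
Comparing $s=0$ with $s=1$ gives $t=\exp\ell$, where $\ell=\ell_1$.
In a chart the integrand is norm continuous in $(x,u)$, so $\ell$ is
continuous. Commuting with $\tau$ or with a given operator, and being
self-adjoint for a given pairing, are preserved by real linear
combinations, inverses, products of commuting factors and limits.
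These properties therefore pass from $t$ to $\ell$ and to $t^r$.
\end{proof}

\section{Grothendieck-Witt groups}

An {\it $\eps$-symmetric form} on a Real $\cA$-bundle $E$ is a nonsingular
$\dag$-pairing $B$ with $B(w,v)=\eps B(v,w)^\dag$. The group
${}_\eps GR^{\cA}(X)$ of \cite[3.1]{KW} is the Grothendieck group of the
pairs $(E,B)$ under orthogonal sum. We borrow the following term from
symplectic geometry.

\begin{defn}
An $\eps$-symmetric form $B$ and an $\eps$-structure $J$ on $E$ are
{\it compatible} if $B(Jv,w)$ is a metric.
\end{defn}

\begin{theorem}\label{main}
Compatibility defines a bijection between isometry classes of
$\eps$-symmetric forms $(E,B)$ and isomorphism classes of Real
$\cA^\eps$-bundles $(E,J)$. It respects direct sums and pullbacks, and
so induces a canonical isomorphism
\[
{}_\eps GR^{\cA}(X)\cong KR^{\cA^\eps}(X).
\]
\end{theorem}

\begin{proof}
Compatibility is preserved by direct sums, pullbacks and transport along
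isomorphisms. By Lemma \ref{structures}, it is thus enough to prove four
statements about a fixed $E$. Choose a metric $h$ on $E$.

\smallskip\noindent
1) {\it Every $J$ is compatible with some $B$.} The $\dag$-pairing
\[
B(v,w)=h(J^{-1}v,w)+\eps\,h(J^{-1}w,v)^\dag
\]
is $\eps$-symmetric, and $B(Jv,w)=h(v,w)+\overline{h(Jv,Jw)}$ is a sum of
metrics. In particular $B$ is nonsingular.

\smallskip\noindent
2) {\it If $J_0$ and $J_1$ are compatible with $B$, they are isomorphic.}
The pairing $B((J_0+J_1)v,w)$ is a sum of metrics, so $J_0+J_1$ is
invertible. Hence the operator $g$ of \eqref{sum} is an isomorphism.

\smallskip\noindent
3) {\it If $B_0$ and $B_1$ are compatible with $J$, they are isometric.}
Write $B_1(v,w)=B_0(tv,w)$. As both forms are $\eps$-symmetric, $t$ is
self-adjoint for $B_0$. Since $B_0(Jv,w)$ and $B_0(Jv,tw)=B_1(Jv,w)$ are
metrics, Lemma \ref{powers} applies to $t$, and
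\[
B_1(v,w)=B_0(t^{1/2}v,t^{1/2}w).
\]

\noindent
4) {\it Every $B$ is compatible with some $J$.}
Write $h(v,w)=B(Tv,w)$, with $T$ antilinear and invertible, and put
$t=\eps T^2$. Then
\[
h(v,tw)=\eps B(Tv,T^2w)=B(T^2w,Tv)^\dag=\overline{h(Tv,Tw)}
\]
is a metric, so Lemma \ref{powers} applies again. Set $J=Tt^{-1/2}$.
As $T$ commutes with $t$, we have $J^2=T^2t^{-1}=\eps$. Finally,
\[
B(Jv,w)=h(t^{-1/2}v,w)=h(t^{-1/4}v,t^{-1/4}w)
\]
is a metric.
\end{proof}

Applying this to Example \ref{main example}, we obtain
\cite[Thm.\,3.5]{KW}.

\begin{corollary}[Karoubi--Weibel]\label{KWthm}
Let $\cA^0$ be a locally trivial bundle of unital real $C^*$-algebras on
$X$, on which $\tau$ acts by $*$-isomorphisms. Give $\cA=\cA^0\oo\C$ the
involution $a\oo z\mapsto\tau(a)\oo\bar z$ and the anti-involution
$a\oo z\mapsto a^*\oo z$. Then there are canonical isomorphisms
\[
{}_{+1}GR^{\cA}(X)\cong KR^{\cA^+}(X),\qquad
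{}_{-1}GR^{\cA}(X)\cong KR^{\cA^-}(X),
\]
where $\cA^+=\cA^0\oo M_2(\R)$ and $\cA^-=\cA^0\oo\H$, with $\tau(i)=-i$
and $\tau(j)=j$.
\end{corollary}

The convention $\tau(j)=-j$ also occurs in \cite{KW}. It gives an
isomorphic algebra bundle with involution, as one sees by replacing $j$
with $ij$.

\begin{remm}
The averaging in Step 1 is that of \cite[2.9]{KSW}. Step 3 is a linear
version of Moser's argument \cite{Moser}. Over a $C^*$-algebra, the
operator $J$ of Step 4 is the unitary part of $T$, as in the standard
construction of a compatible complex structure \cite[\S3.1]{CdS}, and
$J^{-1}$ is the normalized operator $\theta$ of \cite{KW}.

Step 2 plays the role of the uniqueness statement in Sylvester's law for
bundles \cite[Ch.\,V]{MH}. For $\eps=+1$, the operator $g/2$ of
\eqref{sum} is the familiar expression $1-p-q+2pq$ which conjugates nearby
idempotents, used in \cite[1.5]{KW} to prove homotopy invariance. For
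complex structures, such an intertwiner appears in \cite{Ferenczi}, and the
invertibility of $J_0+J_1$ underlies S\'evennec's Cayley transform (see
\cite{Audin}). Compatibility makes $g$ invertible however far apart $J_0$
and $J_1$ are, which is why no path between them is needed.
\end{remm}

\begin{examples}
(a) Take $\cA^0=X\times\R$ and $G=\{1,\tau\}$. For $\eps=+1$, the fixed
vectors of $J$ form a real $G$-bundle $F$, and $(E,J)$ is $F\oo\C$ with its
complex conjugation. Thus ${}_{+1}GR(X)\cong KO_G(X)$. For $\eps=-1$ we get
${}_{-1}GR(X)\cong KR^{\H}(X)$, where $\tau$ acts on $\H$ by
$q\mapsto jqj^{-1}$. These are the group isomorphisms of
\cite[2.2, 2.9]{KSW}.

(b) Let $A$ be a real $C^*$-algebra and take conjugation to be the
identity. Then $\dag=*$ and $j$ is central, so $\cA^+\cong\cA\times\cA$ and
$\cA^-\cong\cA\oo\C$, with $\tau$ acting trivially on $\C$. In this case
Theorem \ref{main} gives \cite[Thm.\,3.8]{KW}.

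(c) The roots in Steps 3 and 4 cannot be replaced by rational operations.
The field $\Q(i)$, with $a^*=\bar a$, satisfies \eqref{C}, but both steps
fail over it for $\eps=+1$. The forms $vw$ and $2vw$ are compatible with
$Jv=\bar v$, and are not isometric because $\sqrt2\notin\Q(i)$. A structure
$Jv=z\bar v$ compatible with the form $(1+i)vw$ would have $|z|=1$ and
$(1+i)z>0$, forcing $(1+i)z=\sqrt2$.
\end{examples}

\end{document}
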